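\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bD}{\overline{\mathcal D}}
\newcommand{\bR}{\overline{\mathcal R}}

\begin{document}

\title{Ferromagnetism in the double exchange model at every non-integer filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.} We consider the double exchange model (ferromagnetic Kondo lattice) with quantum spins $S$, in three or more dimensions. For every non-integer density of electrons, we prove that all ground states have maximal total spin once $S$ and the Hund coupling exceed thresholds that do not depend on the volume. The proof rests on a Li--Yau inequality whose correction term measures the misalignment of neighboring spins. The quantum fluctuations of the spins are shown to be a small fraction of this term.

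\vspace{1mm}\noindent
{\footnotesize {\it Keywords:} double exchange; Kondo lattice; metallic ferromagnetism.}

\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 82B10, 82B20, 82D40}
}
\end{quote}

\section{Introduction}

There are few models in which the ferromagnetism of a metal can be derived rigorously. Polarizing a Fermi sea costs kinetic energy, and the gain must come from interactions that favor no direction in spin space. Zener proposed a mechanism for the manganites \cite{Zen}: Hund's rule ties the conduction electrons to localized spins, and the electrons hop more easily when these spins are parallel. The resulting double exchange model \cite{AH,dG} is a standard description of ferromagnetic metals. Zener's argument is convincing for one electron. For a Fermi sea it is incomplete, because two electrons can share a momentum as soon as the spins are not all parallel.

Ferromagnetism has been proved in Kondo lattices with a single electron \cite{STU}, and in chains at strong coupling \cite{Kub,STUR}. At half-filling the ground state is not ferromagnetic \cite{Tsu,She}. For general densities in higher dimensions there are variational studies \cite{WM,KMP} and expansions in $1/S$ \cite{Gol,SC}, but we know of no published proof. On the basis of small systems, Zang, R\"oder, Bishop and Trugman even suggested that ferromagnetism fails in every dimension whenever the Fermi level is partly filled \cite{ZRBT}. For Hubbard models, the known cases include one hole \cite{Nag} and flat or nearly flat bands; see \cite{Tas} for a survey. The metallic examples of \cite{TT,LLW} rely on specially designed bands or on one-dimensional motion.

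Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$. Each site carries a quantum spin $\bS_x$ of length $S$ and electrons $c_{x\uparrow},c_{x\downarrow}$, with number operator $n_x$ and spin $\mathbf s_x$. The Hamiltonian is
\begin{equation}\label{ham}
H=T+J\cR,\qquad T=-\sum_{|x-y|=1}\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma},\qquad
\cR=\sum_x\Bigl(\frac{n_x}2-\frac{\mathbf s_x\cdot\bS_x}S\Bigr).
\end{equation}
The term $n_x/2$ only shifts the energy at fixed electron number $N$, and it makes $\cR\geq0$. The Hamiltonian commutes with the total spin of the electrons and localized spins.

\begin{theorem}\label{thmmain}
Let $d\geq3$ and $0<\rho_0<\frac12$. There are $S_0,J_0,L_0$, depending only on $d$ and $\rho_0$, with the following property. Let $S\geq S_0$, $J\geq J_0$, let $L\geq L_0$ be even, and let $N/|\Lambda|$ be at distance at least $\rho_0$ from $\{0,1,2\}$. Then every ground state of $H$ with $N$ electrons has the largest possible total spin,
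$$S_{\rm tot}=S|\Lambda|+\tfrac12\min(N,2|\Lambda|-N).$$
\end{theorem}

Up to rotations, the ground states are therefore fully polarized Fermi seas in a partly filled band. No condition is imposed on the degeneracy of the Fermi level, so the suggestion of \cite{ZRBT} is false in this regime. The theorem remains true if one adds any Hubbard repulsion, or a weak antiferromagnetic exchange between the localized spins.

The strategy comes from Ueltschi's work on the asymmetric Hubbard model \cite{Uel}, which builds on \cite{FLU}. There, the Li--Yau bound \cite{LY} for the light particles is improved by a term proportional to the boundary of the region that they occupy. The quantum motion of the heavy particles is bounded by a small multiple of the same boundary. Here the localized spins take the place of the heavy particles, and the boundary is replaced by
\begin{equation}\label{defD}
\cD=\frac12\sum_{\{x,y\}:|x-y|=1}\Bigl(1-\frac{\bS_x\cdot\bS_y}{S^2}\Bigr)\geq0 .
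\end{equation}

Section \ref{secsum} proves the improved Li--Yau bound for classical spins. Section \ref{secdis} explains informally what changes for quantum spins. Section \ref{secdir} attaches local directions to an arbitrary quantum state. In Section \ref{secgs} we bound $H$ from below in terms of $\cD$ and deduce Theorem \ref{thmmain}.

\section{Sum of lowest eigenvalues in a spin texture}\label{secsum}

From now on $d\geq3$, and $|\mu|\leq\mu_0$ for a fixed $\mu_0\in(0,2d)$. Constants $c,C>0$, including those in $O(\cdot)$, depend only on $d$ and $\mu_0$. We assume that $L$ is larger than such a constant.

Let $h$ be the matrix on $\ell^2(\Lambda)$ with entries $-1$ between neighbors and $-\mu$ on the diagonal. Its eigenvalues are $h_k=-2\sum_\nu\cos k_\nu-\mu$. Let $h_\pm\geq0$ be its positive and negative parts, and $P$ the projector onto $h<0$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

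A {\it texture} is a family $(\psi_x)_{x\in\Lambda}$ of unit vectors in a finite-dimensional Hilbert space. We put $G(x,y)=(\psi_x,\psi_y)$ and denote the entrywise product by $\circ$. The map $M\mapsto M\circ G$ is positive and unital, and it contracts $\|\cdot\|_1$ and $\|\cdot\|_2$. An electron whose spin at $x$ is forced to be $\psi_x$ has Hamiltonian $h\circ G$. Part (b) below says that the sum of its negative eigenvalues exceeds the ferromagnetic value $\Tr hP$ by a gradient term. For textures with two orthogonal values this is a boundary term, as in \cite{FLU,Uel}.

\begin{theorem}\label{thmtex}
For any texture and any matrix $0\leq\Gamma\leq1$, the number $\cK=\Tr h(\Gamma\circ G-P)$ satisfies
$$\text{\rm(a)}\ \ \cK\geq\Tr|h|(\Gamma\circ G-P)^2,\qquad\text{\rm(b)}\ \ \cK\geq c\sum_{|x-y|=1}\bigl(1-|G(x,y)|^2\bigr).$$
\end{theorem}

We need a bound on the density of states that holds below the scale $1/L$.

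\begin{lemma}\label{lemdos}
For all $\delta>0$, $\ \nu(\delta):=|\Lambda|^{-1}\#\{k:|h_k|\leq\delta\}\leq C(\delta+L^{-6/5})$.
\end{lemma}

\begin{proof}
By monotonicity we may assume $1/\delta\leq\tau:=L^{6/5}$. Majorizing the indicator function by a Fej\'er kernel gives $\nu(\delta)\leq C\delta\int_0^\tau|\varphi(t)|^3\dd t$, where
$$\varphi(t)=\frac1L\sum_{r=1}^L e^{2\ii t\cos(2\pi r/L)}=\sum_{n\in L\mathbb Z}\ii^n{\rm J}_n(2t).$$
The Bessel functions satisfy $|{\rm J}_0(t)|\leq\min(1,t^{-1/2})$, and $|{\rm J}_n(t)|\leq|t^2-n^2+\frac14|^{-1/4}$ for $n\geq1$ \cite[Theorem 5]{Kra}. Hence $\|{\rm J}_n\|_{L^3(0,\infty)}\leq C(1+|n|)^{-1/6}$. The terms with $|n|\leq6\tau$ contribute at most $C+C\sum_{1\leq r\leq6L^{1/5}}(rL)^{-1/6}\leq C$ to the $L^3$ norm of $\varphi$. For the other terms, $|{\rm J}_n(2t)|\leq t^{|n|}/|n|!\leq2^{-|n|}$ on $[0,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtex}]
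Let $Q=\Gamma\circ G-P$. Since $0\leq\Gamma\circ G\leq1$, we have $Q^2\leq(1-P)Q(1-P)-PQP$, which gives (a). This argument is well known \cite{BBHS,FLLS}.

For (b), let $\iota$ be the isometry $\delta_x\mapsto\delta_x\otimes\psi_x$, and let $\Gamma'$ be the transpose of $\Gamma$. Then $\iota^*M\iota=M\circ G$ has the same trace as $M$, so
$$\cK=\Tr h_+\,\iota\Gamma'\iota^*+\Tr h_-\,\iota(1-\Gamma')\iota^*.$$
Let $\chi_\pm$ project onto $\pm h>t$. Writing $\iota\iota^*=\iota\Gamma'\iota^*+\iota(1-\Gamma')\iota^*$, we get
$$\|\chi_-\iota\iota^*\chi_+\|_2^2\leq2\Tr\chi_+\iota\Gamma'\iota^*+2\Tr\chi_-\iota(1-\Gamma')\iota^*.$$
We integrate over $t>0$. The operator $\iota\iota^*$ is multiplication by $\Pi_x=|\psi_x\rangle\langle\psi_x|$. With $\hat\Pi$ its unitary Fourier transform,
$$2\cK\geq\sum_p w(p)\|\hat\Pi(p)\|_2^2,\qquad w(p)=\frac1{|\Lambda|}\sum_k\min\bigl((h_k)_-,(h_{k+p})_+\bigr).$$
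Since $\|\Pi_x-\Pi_y\|_2^2=2(1-|G(x,y)|^2)$, it suffices to show that $w(p)\geq c|p|^2$ for $p\in[-\pi,\pi]^d$.

Let $F=\{k:h_k<0\}$. By the symmetries of $F$,
$$\sum_{k\in F}(h_{k+p}-h_k)=2\sum_\nu(1-\cos p_\nu)\sum_{k\in F}\cos k_1\geq c|p|^2|\Lambda|.$$
The left side is the sum of $|h_k|$ over the symmetric difference of $F$ and $F+p$, and $|h_k|\leq C|p|$ on that set. So at least $c|p||\Lambda|$ momenta satisfy $h_k<0\leq h_{k+p}$. Recall that $|p|\geq2\pi/L$ if $p\neq0$. By Lemma \ref{lemdos}, for a small constant $\epsilon$ at least half of these momenta have $|h_k|,|h_{k+p}|>\epsilon|p|$. Thus $w(p)\geq c|p|^2$.
\end{proof}

\section{A discussion of quantum fluctuations}\label{secdis}

This section is informal and the proofs do not depend on it. Coherent states \cite{Lie} replace quantum spins by classical ones at a cost of order $|\Lambda|/S$. With Theorem \ref{thmtex} this gives $\langle\cD\rangle\lesssim|\Lambda|/S$, which is only short-range order. We need errors that vanish together with $\cD$, and we use three devices.

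First, a spin $S$ consists of $2S$ spins $\frac12$. Some of them can be measured without changing the average state of the others, as in quantum de Finetti theorems \cite{CKMR,BH}. We use the outcome to divide $\Lambda$ into cells, each with a direction and with a bounded number of flipped spins on average. A block is divided only when a singlet is detected in it, which never happens in a ferromagnetic state.

Second, we remove the spin of the electrons to obtain spinless fermions. The Holstein--Primakoff transformation makes an error proportional to the number $a^\dagger a$ of flipped spins, which $\cD$ does not control. We avoid this by writing $a^\dagger a=\kappa+\kappa^\dagger$, where $\kappa$ almost annihilates slowly varying states. This is a dyadic version of Bony's paraproduct \cite{Bon}.

Third, the remaining coupling between fermions and spins is a sum of Berry phases, one for each length scale. Theorem \ref{thmtex}(a) controls each of them.

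The sums over scales converge only for $d\geq3$, and we have not computed $S_0$. It remains open {\it whether Theorem \ref{thmmain} holds for $d=2$, and how small $S$ can be}.

\section{Local directions of the spins}\label{secdir}

We realize $\bS_x$ on the symmetric subspace of $2S$ spins $\frac12$, labeled $(x,1),\dots,(x,2S)$ and called {\it qubits}. Qubits with the same second label form a {\it layer}. Operators on individual qubits act in the full tensor product. A vector is {\it symmetric} in a set of layers if it is invariant under permutations of their qubits at each site.

For $q\neq q'$ at sites $x,y$, let $X_{qq'}$ be $1$ minus the exchange operator, and let $r_q=c_{x\uparrow}\langle\downarrow|_q-c_{x\downarrow}\langle\uparrow|_q$. In a symmetric vector, $X_{qq'}$ has the same expectation as $\frac12(1-\bS_x\cdot\bS_y/S^2)$ if $x\neq y$, and it vanishes if $x=y$. Likewise, $r_q^\dagger r_q$ has the same expectation as the term $x$ of $\cR$.

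Fix a normalized state $\Psi$, and let $\bD,\bR$ be its expectations of $\cD,\cR$. For $U\subset\Lambda$, let $V(U)$ be the average of $(\Psi,X_{qq'}\Psi)$ over two independent uniform sites of $U$. The exchange of the ends of a path is a product of exchanges along it, each used at most twice. Hence $\|X_{qq'}\Psi\|$ is at most twice the sum of the corresponding norms along the path. Using coordinate paths, we get for every box $U$ with sides comparable to $b$
\begin{equation}\label{poinc}
|U|V(U)\leq Cb^2\sum_{\text{bonds of }U}(\Psi,X_{qq'}\Psi).
\end{equation}

Let $m=\lfloor S/4\rfloor$ and assume $m\geq14$. We set aside $m$ {\it test} layers, three sets of $m$ {\it direction} layers, and three groups of $m$ {\it working} layers. The other layers, at least $m$ of them, are {\it spare}.

Let $\ell$ be the least integer with $2^\ell\geq L$. The block of level $\ell$ is $\Lambda$. Blocks of level $i$ are obtained by halving those of level $i+1$ in each direction, as evenly as possible. Their sides lie between $2^{i-1}$ and $2^i$, and blocks of level $0$ are sites. We put $M_i=m2^{id}$.

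For a block $A$, let $\Pi_A$ project onto vectors that are invariant under all permutations of the test qubits in $A$. We measure all $\Pi_A$, and the Pauli matrix $\sigma_q^\nu$ of each qubit in the $\nu$-th set of direction layers. These operators commute. Let $\Phi$ be the normalized state after the measurement, $\langle\cdot\rangle$ the expectation in $\Phi$, and $\E$ the average over outcomes. Each $\Phi$ is symmetric in the working and spare layers. For an operator $O$ on these layers and the electrons, possibly depending on the outcome, $\E\langle O\rangle=(\Psi,O\Psi)$.

A block is {\it quiet} if $\Pi_A=1$. Sites are quiet, and so are sub-blocks of quiet blocks. The maximal quiet blocks, called {\it cells}, partition $\Lambda$. Let $\mathbf w_A$ be the vector whose $\nu$-th component is the mean of the measured $\sigma^\nu_q$ in $A$. Let $\bn_A=\mathbf w_A/|\mathbf w_A|$, or a fixed unit vector if $\mathbf w_A=0$.

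At a site $y$ in the cell $B$, choose orthonormal spinors $z_y,z_y^\perp$ pointing along $\pm\bn_B$. For a qubit $q$ at $y$ put
$$\omega_q=|z_y\rangle\langle z_y^\perp|,\qquad\pi_q=\omega_q^\dagger\omega_q.$$
Let $F_A$ be the sum of $\pi_q$ over the working qubits in $A$. It counts the flipped qubits.

\begin{lemma}\label{lemacc}
Let $(W,w)$ be one of the following:
\begin{itemize}
\item $(1,1)$;
\item $\bigl(X_{qq'},(\Psi,X_{qq'}\Psi)\bigr)$, with $q,q'$ spare;
\item $\bigl(1-\Pi_B,\ m|B|V(B)\bigr)$, with $B$ any block.
\end{itemize}
Then $\E\,\Pi_A\langle(1+F_A)^rW\rangle\leq C_rw$ for every block $A$ and integer $r\geq1$.
\end{lemma}

\begin{proof}
For a unit vector $\bn$ let $\pi_q(\bn)=\frac12(1-\bn\cdot\boldsymbol\sigma_q)$. Let $F_A(\bn)$ be its sum over the working qubits in $A$, and $F^+_A(\bn)$ its sum over the working and direction qubits in $A$.

{\it Step 1.} Suppose that $Y\geq0$ acts on the latter qubits, and that $Y\leq e^{F_A^+(\bn)/10}$ for all $\bn$. We claim that
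\begin{equation}\label{basic}
(\Psi,\Pi_AYW\Psi)\leq Cw.
\end{equation}
Let $\Pi'_A\geq\Pi_A$ be the symmetrizer of $m-2$ test layers in $A$. With $\dd\bn$ normalized,
$$\Pi_A'=\bigl((m-2)|A|+1\bigr)\int\dd\bn\prod_q(1-\pi_q(\bn)).$$
Consider these layers together with the direction and working layers. They have $M=(7m-2)|A|$ qubits in $A$, of which $F(\bn)$ are flipped with respect to $\bn$. In a symmetric vector, given that $t$ of them are flipped at a site, the probability that no test qubit is among these is at most $(7/8)^t$. So for any $\phi$ that is symmetric in these $7m-2$ layers,
$$(\phi,\Pi_A'Y\phi)\leq(M+1)\int\dd\bn\,(\phi,\theta^{F(\bn)}\phi),\qquad\theta=\tfrac78e^{1/10}<1.$$
Where the $M$ qubits have total spin $M/2-s$, Schur's lemma gives
$$(M+1)\int\dd\bn\,\theta^{F(\bn)}=\frac{M+1}{M-2s+1}\sum_{t=s}^{M-s}\theta^t\leq C(1+2s)\theta^s\leq C.$$
Taking $\phi=W^{1/2}\Psi$ proves \eqref{basic} in the first two cases.

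In the third case the left side vanishes if $B\subset A$. Otherwise let $Z=\sum X_{qq'}\Pi_{A\setminus\{q,q'\}}$. The sum is over pairs of test qubits in $B$, and the symmetrizer omits $q$ and $q'$. The operator $Z\geq0$ commutes with $\Pi_A$. The formula for the total spin gives $\sum X_{qq'}\geq m|B|(1-\Pi_B)$. Therefore
$$Z\geq\Pi_AZ\Pi_A\geq m|B|\,\Pi_A(1-\Pi_B).$$
For each pair we choose $m-2$ test layers that avoid $q,q'$, and we apply the bound above to $\phi=X_{qq'}^{1/2}\Psi$. Summing over pairs proves \eqref{basic}.

{\it Step 2.} The matrix $\sigma^\nu_q-n^\nu$ has zero expectation in the spinor along $\bn$. Hence, for $|t|\leq\epsilon\leq1$,
$$e^{t(\sigma_q^\nu-n^\nu)}\leq1+C\epsilon\,\pi_q(\bn)+Ct^2/\epsilon.$$
Take $t=\pm\epsilon(m|A|)^{-1/2}$ with $\epsilon$ a small constant, and multiply over qubits. Since $|\bn_A-\bn|\leq2|\mathbf w_A-\bn|$, we obtain
\begin{equation}\label{dirbound}
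\bigl(m|A|\,|\bn_A-\bn|^2\bigr)^r\leq C_re^{F_A^+(\bn)/10}.
\end{equation}
Next, $(1+F_A(\bn'))^r$ is a positive combination of products of projectors on distinct qubits, and $\pi_q(\bn')\leq2\pi_q(\bn)+|\bn-\bn'|^2$. Thus
\begin{equation}\label{change}
(1+F_A(\bn'))^r\leq C_r(1+F_A(\bn))^r+C_r\bigl(m|A|\,|\bn-\bn'|^2\bigr)^r.
\end{equation}

{\it Step 3.} Let $A=A_i\subset A_{i+1}\subset\cdots$ be the blocks containing $A$. By \eqref{dirbound} and \eqref{change}, the bound \eqref{basic} applies to $Y=(1+F_A(\bn_A))^r$, up to a constant. On the block $A_{l+1}$ it applies to $Y=(M_l|\bn_{A_l}-\bn_{A_{l+1}}|^2)^r$. If $A$ lies in the cell $B'$, then
$$|\bn_{B'}-\bn_A|\leq\sum_{i\leq l<\ell}\Pi_{A_{l+1}}|\bn_{A_l}-\bn_{A_{l+1}}|.$$
Minkowski's inequality for the measure $\E[\,\cdot\,\langle W\rangle]$ gives
$$\E\,\Pi_A\langle W\rangle\bigl(M_i|\bn_{B'}-\bn_A|^2\bigr)^r\leq C_rw.$$
The lemma follows from \eqref{change} with $\bn'=\bn_{B'}$ and $\bn=\bn_A$.
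\end{proof}

We now define the operators that describe the fluctuations. For a site $y$, let $a_{y,i}$ be the mean of $\omega_q$ over the qubits of working group 3 in the level-$i$ block containing $y$, if that block is quiet. Otherwise, and for $i=\ell+1$, let $a_{y,i}=0$. Put $a_y=a_{y,0}$ and
\begin{equation}\label{defkappa}
\kappa_y=\frac12\sum_{i=0}^\ell(a_{y,i}+a_{y,i+1})^\dagger(a_{y,i}-a_{y,i+1}),\qquad\text{so that}\quad\kappa_y+\kappa_y^\dagger=a_y^\dagger a_y.
\end{equation}

A {\it pair} is $e=(y,y')$ with $|y-y'|\leq1$. When $e$ is fixed we drop the index $y$ and use a prime for $y'$. Let $A_i,A_i'$ be the level-$i$ blocks containing $y,y'$, and put
$$U_i=A_i\cup A_i',\qquad I_i=\Pi_{A_i}\Pi_{A_i'},\qquad V_i=V(U_i).$$
By convention $I_{\ell+1}=0$ and $V_{\ell+1}=1/M_\ell$. From \eqref{poinc} we get, for $i<\ell$,
\begin{equation}\label{sumV}
\sum_eV_{i+1}\leq C4^i\bD,\qquad\sum_{e:A_i\neq A_i'}V_{i+1}\leq C2^i\bD.
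\end{equation}
Since $d\geq3$, Minkowski's inequality gives
\begin{equation}\label{theta}
\sum_e\vartheta_e\leq\frac{C\cD_*}m,\quad\text{where}\quad\vartheta_e=\Bigl(\sum_{i=0}^\ell\sqrt{V_{i+1}/M_i}\Bigr)^2,\quad\cD_*=\bD+\frac1{m|\Lambda|}.
\end{equation}

When working on one pair we adjust the phases of the spinors, by a rule that depends only on the two directions, so that
$$z'=\alpha z+\beta z^\perp,\qquad z'^\perp=-\beta z+\alpha z^\perp,\qquad\alpha,\beta\geq0.$$
Let $q,q'$ be distinct qubits with these two frames. The singlet component of a vector $\phi$ is then $\beta\phi_{00}+\alpha(\phi_{01}-\phi_{10})+\beta\phi_{11}$, where the index $1$ means flipped. Its norm is $\|X_{qq'}^{1/2}\phi\|$. Since $1-\alpha\leq\beta^2$, we get
\begin{gather}
\|(\beta+\omega_{q'}-\omega_q)\phi\|=\|X_{qq'}^{1/2}\phi\|+O\bigl(\beta\|\pi_q\phi\|+\beta\|\pi_{q'}\phi\|+\|\pi_q\pi_{q'}\phi\|\bigr),\label{twoq}\\
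\beta^2\leq C(X_{qq'}+\pi_q+\pi_{q'}).\label{beta}
\end{gather}

Let $t_i$ count the flipped qubits of group 3 in the union of those blocks among $A_i,A_i',A_{i+1},A_{i+1}'$ that are quiet. Let $\lambda$ be a linear combination of $a_i,a_i',a_{i+1},a_{i+1}'$ with bounded coefficients. The squares of its coefficients on the $\omega_q$ sum to at most $C/M_i$. Hence
\begin{equation}\label{lam}
\lambda^\dagger\lambda\leq Ct_i/M_i,\qquad[\lambda,\lambda^\dagger]\leq C/M_i.
\end{equation}
We call an operator {\it admissible} at level $i$ if it is a combination, with coefficients in $\{0,\pm1\}$,
\begin{itemize}
\item of $a_i,\ a_{i+1},\ \beta+a_i',\ \beta+a_{i+1}'$, with coefficients summing to zero, in case $I_{i+1}=1$;
\item of $a_i,\ a_{i+1},\ a_i',\ a_{i+1}',\ I_i\beta$, in case $I_{i+1}=0$.
\end{itemize}
Let $\Delta_{e,i}$ be the maximum of $\|(1+t_i)^{1/2}\zeta\Phi\|^2$ over admissible $\zeta$.

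\begin{lemma}\label{lemfluc}
We have $\E\Delta_{e,i}\leq C(V_{i+1}+\vartheta_e)$. For distinct spare qubits $q,q'$ located in $\{y,y'\}$,
$$\E\bigl[\langle\pi_q\pi_{q'}\rangle+\beta^2\langle\pi_q\rangle+\|\kappa_y\Phi\|^2\bigr]\leq C\vartheta_e.$$
\end{lemma}

\begin{proof}
A random site of $U_l$ is chosen by picking $y$ or $y'$ with equal probability, and then a uniform site in its level-$l$ block. Let $\bar\pi_l^{(r)}$ be the product of $r$ factors $\pi_q$ on different spare layers, averaged over independent random sites of $U_l$. For $r\leq2$, symmetry lets us replace these factors by averages over working groups 1 and 2. On $\{I_l=1\}$ each average is at most $C(F_{A_l}+F_{A_l'})/M_l$. All the counts commute, so Lemma \ref{lemacc} gives
\begin{equation}\label{rule}
\E\,I_l\bigl\langle(1+t_i)^2\,\bar\pi_l^{(r)}W\bigr\rangle\leq CM_l^{-r}w,
\end{equation}
provided $W$ avoids the layers of $\bar\pi_l^{(r)}$. For $r=0$ the factor $I_l$ may be dropped. In particular we may take $W=1-I_{l+1}$, with $w=CM_lV_{l+1}$.

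Fix $i$ and put $\Theta_l=\E\,I_l\langle(1+t_i)\bar\pi_l^{(2)}\rangle$, with $\Theta_{\ell+1}=0$. By \eqref{rule}, the event $I_{l+1}=0$ contributes at most $CV_{l+1}/M_l$ to $\Theta_l$. On the event $I_{l+1}=1$ we move the two qubits, one after the other, to random sites in the parent blocks. Each stays in its cell, and within a cell
$$\|\pi_q\phi\|\leq\|\pi_{q''}\phi\|+\|X_{qq''}\phi\|.$$
The error terms contain one factor $\pi$ and one factor $X$, so \eqref{rule} applies with $r=1$. By Minkowski's inequality,
$$\Theta_l^{1/2}\leq\Theta_{l+1}^{1/2}+C\sqrt{V_{l+1}/M_l}.$$
Thus $\Theta_l\leq C\vartheta_e$ for all $l$. The case $l=0$ bounds $\E\langle\pi_q\pi_{q'}\rangle$. Applying \eqref{beta} on two further spare layers, we also get
$$\E\,\beta^2\langle\pi_q\rangle\leq C(V_0/m+\Theta_0)\leq C\vartheta_e.$$

We turn to $\Delta_{e,i}$. If $I_{i+1}=1$, an admissible operator is a sum of at most two averages of $\pm(\beta+\omega_{q'}-\omega_q)$, or of $\omega_{q'}-\omega_q$ within one cell. The qubits range over blocks in $U_{i+1}$ of comparable size. We bound $t_i$ by $2$ plus the count without $q,q'$, and we move $q,q'$ to spare layers by symmetry. We then apply \eqref{twoq}, and \eqref{beta} on two further layers. The result is a sum of terms $(1+t_i)X$ and $(1+t_i)\pi\pi$. This event therefore contributes at most $C(V_{i+1}+\Theta_{i+1})$.

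If $I_{i+1}=0$, the Cauchy--Schwarz inequality gives
$$\Delta_{e,i}\leq C\langle(1+t_i)^2\rangle/M_i+CI_i\beta^2\langle1+t_i\rangle.$$
By \eqref{beta} and \eqref{rule} this event contributes at most $CV_{i+1}$. (For $i=\ell$ we have $I_i\beta=0$.)

Finally, $a_i-a_{i+1}$ is always admissible. So \eqref{defkappa} and \eqref{lam} give $\|\kappa_y\Phi\|\leq C\sum_i\sqrt{\Delta_{e,i}/M_i}$, and Minkowski's inequality completes the proof.
\end{proof}

\section{The ground state of the double exchange model}\label{secgs}

The following inequality is the quantum counterpart of Theorem \ref{thmtex}(b).

\begin{proposition}\label{propmain}
If $S$ and $L$ exceed constants depending only on $d$ and $\mu_0$, then
$$T-\mu\sum_xn_x\ \geq\ \Tr hP+c\,\cD-C\cR-\frac C{S|\Lambda|}.$$
\end{proposition}

\begin{proof}
We apply Section \ref{secdir} to an arbitrary state $\Psi$, and we fix an outcome until Step 5. Let $u_y$ and $v_y$ annihilate an electron at $y$ with spinor $z_y$ and $z_y^\perp$. Let $a_y^g,\kappa_y^g$ be the analogues of $a_y,\kappa_y$ on working group $g$. With $q\neq q'$ spare qubits at $y$, put
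$$\sigma_y^2=\|r_q\Phi\|^2+\|\kappa_y^1\Phi\|^2+\langle\pi_q\pi_{q'}\rangle.$$
For a pair, with $q\neq q'$ spare qubits at $y$ and $y'$, put $X_e=X_{qq'}$ and
$$\sigma_e^2=\sigma_y^2+\sigma_{y'}^2+\langle\pi_q\pi_{q'}\rangle+\beta^2\langle\pi_q+\pi_{q'}\rangle.$$
Let $\cS=\sum_e\sigma_e^2$. By Lemma \ref{lemfluc} and \eqref{theta},
\begin{equation}\label{ES}
\E\,\cS\leq C(\bR+\cD_*/m).
\end{equation}

{\it Step 1: spinless fermions.} For distinct qubits at $y$, symmetry gives $\|(\omega_q-\omega_{q'})\Phi\|^2=2\langle\pi_q\pi_{q'}\rangle$. Hence
\begin{equation}\label{aa}
\|(a_y^g-\omega_q)\Phi\|\leq C\sigma_y.
\end{equation}
Up to a phase, $|z_y\rangle_qr_q=u_y\omega_q-v_y(1-\pi_q)$. Using this for a second qubit $q'$ gives $\|v_y\pi_q\Phi\|\leq\|r_{q'}\Phi\|+2\|\pi_q\pi_{q'}\Phi\|$. It follows that
\begin{equation}\label{eta}
\eta_y^g:=v_y\Phi-u_ya_y^g\Phi\quad\text{satisfies}\quad\|\eta_y^g\|\leq C\sigma_y.
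\end{equation}
Define $f_y^g=u_y(1-\kappa_y^{g\dagger})+v_ya_y^{g\dagger}$. By \eqref{defkappa},
\begin{equation}\label{eps}
f_y^g\Phi=u_y\Phi+\varepsilon_y^g,\qquad\varepsilon_y^g=u_y\kappa_y^g\Phi+a_y^{g\dagger}\eta_y^g,\qquad\|\varepsilon_y^g\|\leq C\sigma_y.
\end{equation}
We introduce the matrices
\begin{gather*}
\Gamma(y,y')=(f_y^1\Phi,f_{y'}^2\Phi),\qquad\Gamma^c(y,y')=(f_{y'}^{2\dagger}\Phi,f_y^{1\dagger}\Phi),\\
\gamma^u(y,y')=\langle u_y^\dagger u_{y'}\rangle.
\end{gather*}
Operators on different groups commute, so $\Gamma+\Gamma^c$ is diagonal. Its entries are
$$\bigl\langle(1-\kappa_y^1)(1-\kappa_y^{2\dagger})+a_y^1a_y^{2\dagger}\bigr\rangle=1+(\kappa^2_y\Phi,\kappa^1_y\Phi)-\tfrac12\|(a_y^1-a_y^2)\Phi\|^2=1+O(\sigma_y^2).$$
Since $\Phi$ is invariant under exchange of groups 1 and 2, $\Gamma$ is the Gram matrix of the vectors $\frac12(f^1_y+f^2_y)\Phi$ minus that of the vectors $\frac12(f^1_y-f^2_y)\Phi$. The latter has trace at most $C\cS$, by \eqref{eps}. The same holds for the transpose of $\Gamma^c$, because $\|(f_y^{1\dagger}-f_y^{2\dagger})\Phi\|\leq C\sigma_y$. So $\Tr\Gamma_-+\Tr(\Gamma-1)_+\leq C\cS$. Truncating the spectrum of $\Gamma$ gives a matrix $\tilde\Gamma$ with
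\begin{equation}\label{pauli}
0\leq\tilde\Gamma\leq1,\qquad\|\tilde\Gamma-\Gamma\|_1\leq C\cS,\qquad\|\tilde\Gamma-\gamma^u\|_2^2\leq C\cS.
\end{equation}
For the last bound, use \eqref{eps} and $0\leq\gamma^u\leq1$ to write $Q=\tilde\Gamma-\gamma^u$ as $Q_1+Q_2$, with $\|Q_1\|_2^2\leq C\cS$ and $\|Q_2\|_1\leq C\cS$. Since $\|Q\|\leq1$, we have $\|Q\|_2^2\leq\|Q\|_2\|Q_1\|_2+\|Q_2\|_1$.

This step used only that $\Phi$ is symmetric in group 1, group 2 and the spare layers, when $g=1,2$.

{\it Step 2: the texture.} Let
$$\xi_y=z_y\otimes(1-\kappa_y)\Phi+z_y^\perp\otimes a_y\Phi.$$
By \eqref{defkappa}, $\|\xi_y\|^2=1+\|\kappa_y\Phi\|^2$. Let $G$ be the Gram matrix of the texture $\psi_y=\xi_y/\|\xi_y\|$.

Fix a pair, write $\sigma=\sigma_e$, and put
$$b=\beta+\alpha(a'-a),\qquad\cW=\beta(a^\dagger-a')+\alpha(a^\dagger a'-\kappa^\dagger-\kappa').$$
We have $\beta\|a\Phi\|\leq\sigma$ and $\|a\Phi\|^2\leq2\|\kappa\Phi\|\leq2\sigma$, and likewise for $a'$. Together with \eqref{twoq}, \eqref{beta} and \eqref{aa}, this gives
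\begin{equation}\label{small}
\|b\Phi\|=\langle X_e\rangle^{1/2}+O(\sigma),\qquad\beta^2\leq C(\langle X_e\rangle+\sigma),\qquad|\langle\cW\rangle|\leq C\sigma.
\end{equation}
Expanding $(\xi_y,\xi_{y'})$ gives
\begin{equation}\label{Gexp}
G(e)=\alpha+\langle\cW\rangle+O(\sigma^2),\qquad|G(e)-\alpha|\leq C\min(1,\sigma).
\end{equation}

The map $\langle z^\perp|\otimes1-\langle z|\otimes a$ has norm at most $2$. It sends $\xi_y$ to $a\kappa\Phi=O(\sigma)$, and $\xi_{y'}$ to $b\Phi+O(\sigma)$. Now $1-|G(e)|^2$ is the squared distance from $\psi_{y'}$ to the line spanned by $\psi_y$. Therefore
\begin{equation}\label{Glow}
1-|G(e)|^2\geq c\langle X_e\rangle-C\sigma^2.
\end{equation}
(This is trivial if $\sigma>1$.)

Put $\cK_*=\Tr h(\Gamma\circ G-P)+C_1\cS$. By \eqref{pauli}, we can choose the constant $C_1$ so that $\cK_*\geq\Tr h(\tilde\Gamma\circ G-P)+\cS$. Let $\chi$ project onto $|h|\leq\delta$, where $0<\delta\leq1$. Theorem \ref{thmtex}, \eqref{pauli} and \eqref{Glow} give
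\begin{gather}
\langle\cD\rangle+\sum_e(1-|G(e)|^2)\leq C\cK_*,\label{coer}\\
\|(1-\chi)(\gamma^u\circ G-P)\|_2^2\leq C\cK_*/\delta.\label{far}
\end{gather}

{\it Step 3: the energy of a pair.} Let $\gamma(e)=\langle c_{y\uparrow}^\dagger c_{y'\uparrow}+c_{y\downarrow}^\dagger c_{y'\downarrow}\rangle$, so that $\langle T-\mu\sum n_x\rangle=\sum_eh(e)\gamma(e)$. In the local frames,
$$\gamma(e)=\alpha(u\Phi,u'\Phi)-\beta(u\Phi,v'\Phi)+\beta(v\Phi,u'\Phi)+\alpha(v\Phi,v'\Phi).$$
We insert \eqref{eta} with $g=3$. In $\Gamma(e)$ we insert \eqref{eps}. By symmetry, the terms linear in $\varepsilon$ can be evaluated on group 3, which gives
$$\Gamma(e)=\langle u^\dagger u'(1+\kappa^\dagger+\kappa')\rangle+(ua'\Phi,\eta')+(\eta,u'a\Phi)+O(\sigma^2).$$
Subtracting,
$$\gamma(e)-\alpha\Gamma(e)=\langle u^\dagger u'\cW\rangle-(ub\Phi,\eta')+(\eta,u'b\Phi)+O(\sigma^2).$$
On the other hand, $\Gamma(e)=\gamma^u(e)+O(\sigma+\sigma^2)$. So \eqref{Gexp} gives
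$$\Gamma(e)G(e)=\alpha\Gamma(e)+\gamma^u(e)\langle\cW\rangle+O(\sigma^2).$$
Write $\Cov(B,O)=\langle BO\rangle-\langle B\rangle\langle O\rangle$. Let $\cW_0$ be $\cW$ with $\alpha$ replaced by $1$, which changes the covariance with $u^\dagger u'$ by $O(\beta^2\sigma)$. By \eqref{small},
\begin{equation}\label{bond}
\gamma(e)=\Gamma(e)G(e)+\Cov(u^\dagger u',\cW_0)+O\bigl(\sigma^2+\sigma\langle X_e\rangle^{1/2}\bigr).
\end{equation}
The product $\Gamma(e)G(e)$ and the modulus of the covariance are unaffected by our adjustment of the phases. For $y=y'$ we have $\cW_0=0$.

{\it Step 4: the covariances.} Let $(O_e)$ be commuting Hermitian operators on group 3, with variances ${\rm var}_e$ in $\Phi$. Suppose that each is a sum of boundedly many real or imaginary parts of products $\lambda^\dagger\zeta$, where $\|\lambda\Phi\|^2,\|\zeta\Phi\|^2\leq\Delta_e$. We claim that for $0<\delta\leq1$,
\begin{equation}\label{cov}
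\sum_e|\Cov(u_y^\dagger u_{y'},O_e)|\leq C\nu(\delta)\sum_e\Delta_e+C\Bigl(\frac{\cK_*}\delta\sum_e{\rm var}_e\Bigr)^{1/2}.
\end{equation}
We insert $1=|G(e)|+(1-|G(e)|)$ on the left. The second part contributes at most $\sum_e(1-|G(e)|)\,{\rm var}_e^{1/2}$, which is covered by \eqref{coer}.

For the first part, consider the matrix of operators $B(y,y')=G(y,y')u_y^\dagger u_{y'}$. Its expectation in any state is a matrix between $0$ and $1$, and $\chi(y,y)=\nu(\delta)$. So the entries of $\chi B\chi$ have norm at most $2\nu(\delta)$. They commute with the qubits, and their covariance with $O_e$ is therefore at most $C\nu(\delta)\Delta_e$.

To treat $B-\chi B\chi$ we measure all the $O_e$, with outcomes $o_e$ and average $\E'$. We keep the frames and $G$ fixed. The resulting states are symmetric in groups 1, 2 and the spare layers, so \eqref{pauli} and \eqref{far} hold for each of them. The quantity $\cK_*$ is the expectation of an operator that does not act on group 3, so its average is unchanged. Let $Q$ be the matrix $\gamma^u\circ G-P$ of the resulting state. Then
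$$\Cov\bigl((B-\chi B\chi)(e),O_e\bigr)=\E'\bigl[(o_e-\langle O_e\rangle)\,(Q-\chi Q\chi)(e)\bigr],$$
and $\E'\|Q-\chi Q\chi\|_2^2\leq C\cK_*/\delta$. The Cauchy--Schwarz inequality proves \eqref{cov}.

It remains to decompose $\cW_0$. Write $\lambda\wedge\zeta=\operatorname{Im}(\lambda^\dagger\zeta)$, which is antisymmetric. By \eqref{defkappa}, $\kappa=\frac12a^\dagger a+\ii\sum_ia_{i+1}\wedge a_i$. Put
$$\zeta_0=\beta+a'-a,\qquad Z_i=a_i\wedge(\beta+a_i')+a_i'\wedge\beta.$$
Since $I_0=1$ and $I_\ell Z_\ell=0$, we find
\begin{gather*}
\cW_0=\tfrac12\beta^2-\tfrac12\zeta_0^\dagger\zeta_0+\ii\sum_{i<\ell}O_{e,i},\\
O_{e,i}=I_iZ_i-I_{i+1}Z_{i+1}+a_{i+1}\wedge a_i-a_{i+1}'\wedge a_i'.
\end{gather*}
If $A_i=A_i'$ then $O_{e,i}=0$. If $I_{i+1}=1$, expanding the product shows that
$$O_{e,i}=(a_i-a_{i+1}+a_i'-a_{i+1}')\wedge(\beta+a_i'-a_{i+1}).$$
So in all cases $O_{e,i}$ is a sum of at most four terms $\pm\lambda\wedge\zeta$, where $\lambda,\zeta$ are admissible and $\lambda$ has no constant term. The operators $\lambda$ and $\zeta$ commute. By \eqref{lam},
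$$\|\lambda^\dagger\zeta\Phi\|^2\leq\frac{C\Delta_{e,i}}{M_i},\qquad\|\zeta^\dagger\lambda\Phi\|^2\leq\|\lambda\zeta\Phi\|^2+\frac C{M_i}\|\lambda\Phi\|^2\leq\frac{C\Delta_{e,i}}{M_i}.$$
Hence $O_{e,i}$ has variance at most $C\Delta_{e,i}/M_i$. It depends on $e$ only through $(A_i,A_i')$, and it acts in $U_{i+1}$. For each $i$, these operators therefore split into boundedly many commuting families. By Lemma \ref{lemfluc}, \eqref{sumV} and \eqref{theta},
$$\E\sum_{e:A_i\neq A_i'}\Delta_{e,i}\leq C2^i\cD_*.$$

The operators $\zeta_0^\dagger\zeta_0$ also split into boundedly many commuting families, and $\zeta_0$ is admissible at level $0$. Moreover
$$\zeta_0^\dagger\zeta_0-\beta^2=(a'-a)^\dagger\zeta_0+\beta(a'-a).$$
By \eqref{lam} and Lemma \ref{lemfluc}, their variances sum on average to at most $C\cD_*/m$. They obey the same bounds as the $O_{e,0}$.

We apply \eqref{cov} at level $i$ with $\delta=m^{-1/2}2^{-3i/2}$, and use Lemma \ref{lemdos}:
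\begin{align}
\E\sum_e|\Cov(u^\dagger u',\cW_0)|&\leq C\sum_{i<\ell}\Bigl[\bigl(m^{-\frac12}2^{-\frac i2}+2^iL^{-\frac65}\bigr)\cD_*+m^{-\frac14}2^{-\frac i4}\sqrt{\cD_*\,\E\cK_*}\Bigr]\nonumber\\
&\leq C\bigl(m^{-\frac14}+L^{-\frac15}\bigr)(\cD_*+\E\cK_*).\label{covtot}
\end{align}

{\it Step 5: conclusion.} We multiply \eqref{bond} by $h(e)$, sum over pairs, and average over outcomes. With \eqref{covtot},
\begin{multline*}
\Bigl(\Psi,\bigl(T-\mu\textstyle\sum n_x\bigr)\Psi\Bigr)-\Tr hP\geq\E\cK_*-C\,\E\cS-C\sqrt{\bD\,\E\cS}\\
-C\bigl(m^{-\frac14}+L^{-\frac15}\bigr)(\cD_*+\E\cK_*).
\end{multline*}
By \eqref{coer}, $\E\cK_*\geq c\bD$. For large $m$ and $L$, \eqref{ES} shows that the right side is at least $c\bD-C\bR-C/(m|\Lambda|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The transformation $c_{x\uparrow}\mapsto(-1)^{|x|}c_{x\downarrow}^\dagger$, $c_{x\downarrow}\mapsto-(-1)^{|x|}c_{x\uparrow}^\dagger$ preserves $T$ and $\mathbf s_x$, and it sends $N$ to $2|\Lambda|-N$. So we may assume $N<|\Lambda|$.

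Let $\mu$ be the $N$-th lowest value of $-2\sum_\nu\cos k_\nu$. For large $L$ we have $|\mu|\leq\mu_0$, with $\mu_0<2d$ depending only on $d$ and $\rho_0$. The Fermi sea with all spins up has $\cR=\cD=0$ and energy $\mu N+\Tr hP$. Let $J_0$ exceed the constant $C$ of Proposition \ref{propmain} by $1$. Then every ground state $\Psi$ satisfies
\begin{equation}\label{gs}
\bD+\bR\leq\frac C{S|\Lambda|}.
\end{equation}

The ground states are spanned by eigenvectors of the total spin. Suppose that one of these does not have maximal spin. In first quantization, the electrons and the qubits form $M=2S|\Lambda|+N$ spins $\frac12$, and
$$\sum_{\text{pairs}}X=\tfrac M2\bigl(\tfrac M2+1\bigr)-S_{\rm tot}(S_{\rm tot}+1)\geq M.$$
For fixed positions of the electrons, an exchange that involves an electron can be routed through a qubit at its site. The sum over electrons of $X$ between an electron and such a qubit has expectation $\bR$. Each site holds at most $2S+2$ spins. Hence the left side has expectation at most $C(M\bR+S^2|\Lambda|^2V(\Lambda))$. By \eqref{poinc} and \eqref{gs},
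$$1\leq C\bigl(\bR+SL^2\bD\bigr)\leq CL^{2-d},$$
which is false for large $L$.

The argument is unchanged if we add $U\sum_xn_{x\uparrow}n_{x\downarrow}-J'\cD$ to $H$, with $U\geq0$ and $J'$ at most half the constant $c$ of Proposition \ref{propmain}. This gives the extensions mentioned in the introduction.
\end{proof}

\end{document}
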